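\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp rates of continuity of Lipschitz extension operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how continuously the extension in Kirszbraun's theorem can depend on the map being extended. One explicit operator, with values in any Hadamard space, extends all $1$-Lipschitz maps at once with the rate $\sqrt{\delta^2+2\delta R}$ in the uniform distance, and this rate is exact already in the plane. We then allow the extensions to be $L$-Lipschitz, $L>1$. For a single pair of maps this makes the rate linear. We prove that for operators it does not: between infinite-dimensional Hilbert spaces the best rate is of order $\delta+\sqrt{\delta/L}$. For a finite-dimensional or dual target $Y$, the best Lipschitz constant of extension operators from subsets of a Hilbert space is at least the projection constant of $Y$, however large $L$ is, and equals it once $L$ exceeds that constant. For maps from $\R^n$ to $\R^m$ and fixed $L>1$ the best constant is of order $\sqrt{\min\{n,m\}}$.
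\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-empty subset of a real Hilbert space $X$ and let $(Y,d)$ be a metric space. We write $\Lip_L(A,Y)$ for the set of maps $u\colon A\to Y$ with
\begin{equation*}
d(u(a),u(a'))\leq L\norm{a-a'}\text{ for all }a,a'\in A.
\end{equation*}
The following theorem is due to Kirszbraun \cite{Kirszbraun} in finite dimensions and to Valentine \cite{Valentine} in general.

\begin{thm}\label{thm:Kirszbraun}
If $Y$ is a Hilbert space, then every map in $\Lip_1(A,Y)$ is the restriction of a map in $\Lip_1(X,Y)$.
\end{thm}

Lang and Schroeder \cite{Lang} proved it under curvature bounds, in particular for Hadamard spaces $Y$. Bauschke and Wang \cite{Bauschke} gave a constructive proof, and Azagra, Le Gruyer and Mudarra \cite{Azagra} gave a formula for an extension.

The extension is rarely unique, and one may ask how it depends on the map. Kopeck\'a \cite{Kopecka1,Kopecka2} and Kopeck\'a and Reich \cite{KopeckaReich} showed that for bounded maps it can be chosen continuously in the supremum norm. Esp\'inola and Nicolae \cite{Espinola} did the same under curvature bounds. These results come from selection theorems and give no rate. Ciosmak \cite{Ciosmak1} studied the rate for two maps. If $v$ is $1$-Lipschitz on a set $A'\supset A$, and $u$ is $1$-Lipschitz on $A$ and within $\delta$ of $v$ there, then some $1$-Lipschitz extension of $u$ to $A'$ lies within
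\begin{equation}\label{eqn:pair}
\sqrt{\delta^2+2\delta\sup\{\norm{v(a)-v(x)}\mid a\in A,\ x\in A'\}}
\end{equation}
of $v$, and the square root cannot be avoided. The maps $v$ for which there is no loss at all are studied in \cite{Ciosmak1,Ciosmak2}. The extension of $u$ in (\ref{eqn:pair}) depends on $v$, so this estimate does not give a rate for an operator that extends all maps at once.

In this paper we find the rates for operators. Let $L\geq1$. An \emph{$L$-extension operator} on a class $\mathcal{U}\subset\Lip_1(A,Y)$ is any map, not necessarily linear,
\begin{equation*}
E\colon\mathcal{U}\to\Lip_L(X,Y)\text{ such that }(Eu)|_A=u\text{ for all }u\in\mathcal{U}.
\end{equation*}
When $Y$ is a Banach space we denote its closed unit ball by $B$, and the supremum norm over a set $S$ by $\norm{\cdot}_S$. We put
\begin{equation*}
\omega_E(\delta)=\sup\big\{\norm{Eu-Ev}_X\mid u,v\in\Lip_1(A,B),\ \norm{u-v}_A\leq\delta\big\}.
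\end{equation*}
Let $M(X,Y,L)\in[0,\infty]$ be the infimum of all $M$ such that every non-empty $A\subset X$ admits an $L$-extension operator on $\Lip_1(A,Y)$ with
\begin{equation*}
\norm{Eu-Ev}_X\leq M\norm{u-v}_A\text{ for all }u,v\in\Lip_1(A,Y).
\end{equation*}

In \S\ref{S:sharp} we treat $L=1$. Theorem \ref{thm:sharp} provides, for every Hadamard space $Y$, an explicit operator such that maps at uniform distance $\delta$ satisfy
\begin{equation*}
d(Eu(x),Ev(x))\leq\sqrt{\delta^2+2\delta R},\text{ where }R=\sup\{\norm{x-a}\mid a\in A\}.
\end{equation*}
One may also take for $R$ the larger of the diameters of $u(A)$ and $v(A)$. Example \ref{exa:fold} shows that no operator does better, for any value of $\delta$.

Our main results concern $L>1$. For two maps the square root in (\ref{eqn:pair}) then disappears: the distance $\delta L/\sqrt{L^2-1}$ can always be achieved, in any dimension, see Remark \ref{rem:pairs}. This suggests that a small increase of the Lipschitz constant should give a Lipschitz operator. We prove that no increase does. By Theorems \ref{thm:bounded} and \ref{thm:root}, for $X=Y=\ell_2$ and $0<\delta\leq1$ the best possible rate is
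\begin{equation}\label{eqn:main1}
\omega_E(\delta)\asymp\delta+\sqrt{\delta/L},
\end{equation}
with absolute implied constants.

The obstruction can be identified exactly. Recall that the \emph{projection constant} $\lambda(Y)$ is the infimum of the numbers $\lambda$ such that every Banach space containing $Y$ isometrically has a linear projection onto $Y$ of norm at most $\lambda$. Theorem \ref{thm:projection} says that for every dual Banach space $Y$, in particular for every finite-dimensional one,
\begin{equation}\label{eqn:main2}
M(\ell_2,Y,L)\geq\lambda(Y)\text{ for all }L\geq1,\text{ with equality if }L>\lambda(Y).
\end{equation}
For Euclidean targets this value is approached with an $L$ that does not depend on the dimension, see Corollary \ref{col:euclid}:
\begin{equation}\label{eqn:main3}
\lambda(\R^m)\leq M(\ell_2,\R^m,L)\leq\Big(1+\frac{5}{L-1}\Big)\lambda(\R^m).
\end{equation}
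Finally, Theorem \ref{thm:finite} shows that for each $L>1$
\begin{equation}\label{eqn:main4}
M(\R^n,\R^m,L)\asymp\sqrt{\min\{n,m\}},
\end{equation}
with implied constants that depend only on $L$. We do not determine the sharp dependence on $L$ in (\ref{eqn:main4}). The operators are constructed in \S\ref{S:good} and the lower bounds are proved in \S\ref{S:lower}.

Let us compare (\ref{eqn:main2}) with earlier work. Projection constants are known to govern Lipschitz extension from subsets of \emph{arbitrary} metric spaces, see Lindenstrauss \cite{Lindenstrauss}, Johnson and Lindenstrauss \cite{Johnson} and Rieffel \cite{Rieffel}. They also appear in the study of Lipschitz selections of convex sets, see Przes\l awski and Yost \cite{Yost}. In (\ref{eqn:main2}) the domain is a Hilbert space, so that for $Y=\R^m$ each single map extends with no loss, and $L$ is arbitrary. For \emph{linear} operators on subsets of $\R^n$ a loss of order $\sqrt n$ in the Lipschitz constant suffices, by Lee and Naor \cite{Lee}, and a loss of order $n^{1/4}$ is necessary, by Mendel and Naor \cite{Mendel}. These results place no restriction on non-linear operators.

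The lower bounds all come from Proposition \ref{pro:transfer}. It shows that an extension operator on subsets of a Hilbert space can be used to smooth a map defined on an arbitrary finite graph. We pass to a covering graph that is mapped to a Hilbert space so that preimages of balls are forests. On a forest smoothing is easy, and the operator glues the local smoothings together. The coverings are the mod $2$ homology covers used by Arzhantseva, Guentner and \v{S}pakula \cite{Arzhantseva} and by Ostrovskii \cite{Ostrovskii} to embed graphs of large girth, and a version of them with few coordinates.

One motivation comes from problems with a parameter. Suppose that $1$-Lipschitz maps $u_p\colon A\to B$ depend in a Lipschitz way on a point $p$ of a metric space, and that $Y$ is a Hilbert space. Then they have $1$-Lipschitz extensions that are H\"older of exponent $\frac12$ in $p$. By (\ref{eqn:main1}) this exponent is optimal, even if the Lipschitz constant in the space variable may be multiplied by any fixed number.

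\section{Sharp rate of continuity of extension operators}\label{S:sharp}

A Hadamard space is a complete geodesic space $(W,d)$ in which each function $\Psi=d(\cdot,p)^2$, $p\in W$, satisfies
\begin{equation}\label{eqn:strong}
\Psi(w_t)\leq(1-t)\Psi(w_0)+t\Psi(w_1)-t(1-t)d(w_0,w_1)^2
\end{equation}
along every geodesic $(w_t)_{t\in[0,1]}$. Hilbert spaces are examples, and so are $\ell_2$-products of two Hadamard spaces. Balls are convex, and the nearest point projection onto a closed convex set is $1$-Lipschitz; see \cite{Bacak}.

Suppose that $\Psi\colon W\to(-\infty,\infty]$ satisfies (\ref{eqn:strong}), is lower semicontinuous, bounded below and finite somewhere. Taking $t=\frac12$ shows that minimising sequences are Cauchy, so $\Psi$ has a minimiser $w_0$. Letting $t$ tend to zero gives
\begin{equation}\label{eqn:growth}
\Psi(w)\geq\Psi(w_0)+d(w,w_0)^2\text{ for all }w\in W.
\end{equation}

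\begin{thm}\label{thm:sharp}
Let $A$ be a non-empty subset of a Hilbert space $X$ and let $Y$ be a Hadamard space. For $u\in\Lip_1(A,Y)$ and $x\in X$ the function
\begin{equation*}
\Psi_{u,x}(z,y)=2\norm{x-z}^2+\sup\big\{d(y,u(a))^2-\norm{z-a}^2\mid a\in A\big\}
\end{equation*}
has a unique minimiser on $X\times Y$. Let $Eu(x)$ be its second component. Then $E$ is a $1$-extension operator, and $Eu$ takes values in the closed convex hull of $u(A)$. If $d(u(a),v(a))\leq\delta$ for all $a\in A$, where $\delta>0$, then
\begin{equation}\label{eqn:sharp}
d(Eu(x),Ev(x))^2\leq\delta^2+\delta\big(R_u(x)+R_v(x)\big)\text{ for all }x\in X,
\end{equation}
where
\begin{equation*}
R_u(x)=\sup_{a\in A}d(Eu(x),u(a))\leq\min\Big\{\mathrm{diam}\,u(A),\ \sup_{a\in A}\norm{x-a}\Big\}.
\end{equation*}
\end{thm}
\begin{proof}
For fixed $a$ the function $2\norm{x-z}^2-\norm{z-a}^2+d(y,u(a))^2$ is the sum of $\norm{z}^2+d(y,u(a))^2$ and a continuous affine function of $z$. Hence it satisfies (\ref{eqn:strong}) on $X\times Y$. It is continuous and at least $-2\norm{x-a}^2$. Therefore $\Psi_{u,x}$ satisfies (\ref{eqn:strong}), is lower semicontinuous and bounded below. As $u$ is $1$-Lipschitz,
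\begin{equation*}
\Psi_{u,x}(a,u(a))=2\norm{x-a}^2\text{ for }a\in A.
\end{equation*}
Thus there is a unique minimiser, and (\ref{eqn:growth}) holds.

If $x\in A$, then $\Psi_{u,x}(z,y)\geq\norm{z-x}^2+d(y,u(x))^2$ and $\Psi_{u,x}(x,u(x))=0$. Hence $Eu(x)=u(x)$.

Let $(z,y)$ and $(z',y')$ minimise $\Psi_{u,x}$ and $\Psi_{u,x'}$. When we add the two inequalities (\ref{eqn:growth}), the suprema cancel and we obtain
\begin{equation*}
2\norm{z-z'}^2+2d(y,y')^2\leq4\langle x-x',z-z'\rangle\leq2\norm{x-x'}^2+2\norm{z-z'}^2.
\end{equation*}
So $Eu$ is $1$-Lipschitz. Projecting $y$ onto the closed convex hull of $u(A)$ does not increase $\Psi_{u,x}$, so by uniqueness $Eu(x)$ lies in this hull. These two facts give the bounds on $R_u(x)$.

Let now $(z,y)$ minimise $\Psi_{u,x}$ and let $(z',y')$ minimise $\Psi_{v,x}$. We may assume that $R_u(x)$ and $R_v(x)$ are finite. For $a\in A$ we have
\begin{equation*}
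d(y',u(a))^2\leq\big(d(y',v(a))+\delta\big)^2\leq d(y',v(a))^2+\delta^2+2\delta R_v(x).
\end{equation*}
Hence $\Psi_{u,x}(z',y')\leq\Psi_{v,x}(z',y')+\delta^2+2\delta R_v(x)$, and symmetrically for $(z,y)$. By (\ref{eqn:growth}),
\begin{align*}
2d(y,y')^2&\leq\Psi_{u,x}(z',y')-\Psi_{u,x}(z,y)+\Psi_{v,x}(z,y)-\Psi_{v,x}(z',y')\\
&\leq2\delta^2+2\delta\big(R_u(x)+R_v(x)\big).\qedhere
\end{align*}
\end{proof}

The next example is a symmetric version of the triangle used in \cite{Ciosmak1}. In it the extensions of both maps are forced.

\begin{exa}\label{exa:fold}
Let $\delta,R>0$. Choose $\theta\in(0,\pi/2)$ with $\cos\theta=R/(R+\delta)$ and put
\begin{equation*}
\Delta=(R+\delta)\sin\theta=\sqrt{\delta^2+2\delta R}.
\end{equation*}
Let $a=(R,0)$, $a'=(R\cos\theta,R\sin\theta)$ and $A=\{\pm a,\pm a'\}\subset\R^2$. Define
\begin{align*}
u(\pm a)&=(\pm R,0),&u(\pm a')&=(\pm R\cos\theta,R\sin\theta),\\
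v(\pm a')&=(\pm R,\Delta),&v(\pm a)&=(\pm R\cos\theta,\Delta-R\sin\theta).
\end{align*}
The map $u$ is the restriction of $(s,t)\mapsto(s,\abs t)$. The map $v$ is the restriction of $(s,t)\mapsto(s,\Delta-\abs t)$ composed with the rotation that takes $a'$ to $a$. So both are $1$-Lipschitz. Each of the four values of $u-v$ has the form $\delta(\pm\cos\theta,-\sin\theta)$, whence $\norm{u-v}_A=\delta$.

A $1$-Lipschitz extension of $u$ sends the origin to a point within $R$ of both $(R,0)$ and $(-R,0)$, that is, to $(0,0)$. Likewise a $1$-Lipschitz extension of $v$ sends it to $(0,\Delta)$. Thus every $1$-extension operator satisfies
\begin{equation*}
\norm{Eu(0)-Ev(0)}=\sqrt{\delta^2+2\delta R},
\end{equation*}
while $R_u(0)=R_v(0)=R$. This is equality in (\ref{eqn:sharp}). In particular $M(\R^n,\R^m,1)=\infty$ for $n,m\geq2$.
\end{exa}

\begin{rem}
For Euclidean spaces and finite $A$ the operator of Theorem \ref{thm:sharp} is that of \cite{Azagra}. After a linear change of variables our formula becomes the proximal form of that operator given in \cite[Proposition 2.2]{Murari}. The theorem adds the estimate (\ref{eqn:sharp}) and the case of Hadamard targets. For maps into a fixed bounded subset of a Hilbert space, a non-constructive operator with a rate of order $\sqrt\delta$ can also be extracted from Minty's theorem \cite{Minty}, by extending the map $(a,u)\mapsto u(a)$.
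\end{rem}

\section{Examples of good extension operators}\label{S:good}

In this section $X$ and $Y$ are Hilbert spaces.

\subsection{Minimising measures}

We first reduce to finite sets.

\begin{lem}\label{lem:finite}
Let $C\subset Y$ and let $\omega$ be a non-decreasing function. Suppose that each finite non-empty $F\subset A$ admits an $L$-extension operator $E_F$ on $\Lip_1(F,C)$ with $\norm{E_Fu-E_Fv}_X\leq\omega(\norm{u-v}_F)$. Then $A$ admits such an operator as well.
\end{lem}
\begin{proof}
Take an ultrafilter on the family of finite non-empty subsets of $A$ that contains $\{F\mid a\in F\}$ for every $a\in A$. If $a\in F$, then $E_F(u|_F)(x)$ lies within $L\norm{x-a}$ of $u(a)$. So it has a weak limit $Eu(x)$ along the ultrafilter. Clearly $Eu$ extends $u$. The required inequalities pass to the limit, since the norm is weakly lower semicontinuous.
\end{proof}

For the rest of this section $A$ is finite, and $r=r(x)$ is the distance from $x$ to $A$. For a probability measure $\mu$ on $A$ and $u\colon A\to Y$ put
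\begin{equation*}
u(\mu)=\int u\,d\mu,\qquad V_u(\mu)=\int\norm{u-u(\mu)}^2d\mu=\frac12\iint\norm{u(a)-u(a')}^2d\mu(a)d\mu(a').
\end{equation*}
We write $b(\mu)$ and $V(\mu)$ for the same quantities associated with the inclusion of $A$ in $X$. If $u,v$ are $1$-Lipschitz and $\norm{u-v}_A\leq\delta$, then $V_u,V_v\leq V$ and $\abs{\sqrt{V_u}-\sqrt{V_v}}\leq\delta$. Hence
\begin{equation}\label{eqn:var}
\abs{V_u(\mu)-V_v(\mu)}\leq2\delta\sqrt{V(\mu)}.
\end{equation}
Fix $\ell>1$. For $u\in\Lip_1(A,Y)$ and $x\in X$ we shall minimise perturbations of
\begin{equation*}
J_{u,x}(\mu)=\ell^2\big(2\norm{x-b(\mu)}^2+V(\mu)\big)-V_u(\mu).
\end{equation*}
The Dirac measure at $a$ gives the value $2\ell^2\norm{x-a}^2$, and always
\begin{equation}\label{eqn:coercive}
J_{u,x}(\mu)\geq2\ell^2\norm{x-b(\mu)}^2+(\ell^2-1)V(\mu).
\end{equation}
Let $H(\mu)=-\sum_a\mu(a)\log\mu(a)$ and $D(\nu|\mu)=\sum_a\nu(a)\log(\nu(a)/\mu(a))$.

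\begin{lem}\label{lem:measure}
Let $\tau\geq0$, $w\in Y$, and let $\mu$ minimise
\begin{equation*}
Q(\mu)=J_{u,x}(\mu)-2\langle w,u(\mu)\rangle-\tau H(\mu)
\end{equation*}
among probability measures on $A$. Then for every probability measure $\nu$ on $A$
\begin{equation}\label{eqn:gap}
Q(\nu)-Q(\mu)\geq\ell^2\norm{b(\nu)-b(\mu)}^2+\norm{u(\nu)-u(\mu)}^2+\tau D(\nu|\mu),
\end{equation}
where the last term is omitted if $\tau=0$. The vector $G_u(x,w)=u(\mu)$ does not depend on the choice of the minimiser, and
\begin{equation}\label{eqn:joint}
\big\lVert G_u(x,w)-G_u(x',w')-\tfrac12(w-w')\big\rVert^2\leq\ell^2\norm{x-x'}^2+\tfrac14\norm{w-w'}^2.
\end{equation}
If $\tau=0$, then $G_u(a,0)=u(a)$ for $a\in A$.
\end{lem}
\begin{proof}
Up to an affine function of $\mu$, the function $Q$ equals $\ell^2\norm{b(\mu)}^2+\norm{u(\mu)}^2-\tau H(\mu)$. If $\tau>0$, then the minimiser has full support, because $-t\log t$ has infinite slope at zero. The right-hand side of (\ref{eqn:gap}) is $Q(\nu)-Q(\mu)$ minus the derivative of $Q$ at $\mu$ in the direction $\nu-\mu$. This derivative is non-negative, which proves (\ref{eqn:gap}) and the uniqueness of $u(\mu)$.

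Let $\mu,\mu'$ be minimisers for $(x,w)$ and $(x',w')$. Put $p=b(\mu)-b(\mu')$ and $q=u(\mu)-u(\mu')$. Adding the two inequalities (\ref{eqn:gap}) we get
\begin{equation*}
\ell^2\norm p^2+\norm q^2\leq2\ell^2\langle x-x',p\rangle+\langle w-w',q\rangle.
\end{equation*}
Hence $\norm q^2-\langle w-w',q\rangle\leq\ell^2\norm{x-x'}^2$, which is (\ref{eqn:joint}). Finally, $J_{u,a}$ is non-negative and vanishes on the Dirac measure at $a$.
\end{proof}

\subsection{Bounded maps}

\begin{thm}\label{thm:bounded}
Let $X,Y$ be Hilbert spaces and let $L\geq1$. Every non-empty $A\subset X$ admits an $L$-extension operator $E$ on $\Lip_1(A,B)$ with
\begin{equation*}
\omega_E(\delta)\leq\delta+4\sqrt{\delta/L}\text{ for all }\delta>0.
\end{equation*}
\end{thm}
\begin{proof}
If $L\leq3$, then Theorem \ref{thm:sharp} gives the rate $\sqrt{\delta^2+4\delta}\leq\delta+2\sqrt\delta$, which suffices. Let $L>3$. We may assume that $A$ is finite. Put $\ell=L/2$, $\tau=0$ and
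\begin{equation*}
Eu(x)=\big(1-\ell r(x)\big)_+G_u(x,0).
\end{equation*}
Both factors are $\ell$-Lipschitz and bounded by one. So $E$ is an $L$-extension operator.

Let $\norm{u-v}_A\leq\delta$. We need only consider $x$ with $r\leq2/L$. Let $\mu,\nu$ minimise $J_{u,x}$ and $J_{v,x}$. Comparison with the Dirac measure at a nearest point of $A$, together with (\ref{eqn:coercive}) and $\ell^2>2$, shows that $V(\mu),V(\nu)\leq4r^2$. By (\ref{eqn:gap}) and (\ref{eqn:var}),
\begin{equation*}
\norm{u(\mu)-u(\nu)}^2+\norm{v(\mu)-v(\nu)}^2\leq(V_u-V_v)(\mu)-(V_u-V_v)(\nu)\leq8\delta r.
\end{equation*}
One of the two norms is therefore at most $2\sqrt{\delta r}$. In either case
\begin{equation*}
\norm{u(\mu)-v(\nu)}\leq\delta+2\sqrt{\delta r}\leq\delta+4\sqrt{\delta/L}.\qedhere
\end{equation*}
\end{proof}

\subsection{Finite-dimensional targets}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^m$ and let
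\begin{equation*}
\lambda_m=m\int\abs{\theta_1}\,d\sigma(\theta)=\frac{2\,\Gamma(\frac m2+1)}{\sqrt\pi\,\Gamma(\frac{m+1}2)}.
\end{equation*}
Then $\lambda_m\leq\sqrt m$, and $\lambda_m/\sqrt m$ tends to $\sqrt{2/\pi}$. The averaging below is modelled on the construction of the Steiner point of a convex body, see \cite{Yost}.

\begin{thm}\label{thm:target}
For every Hilbert space $X$ and every $L>1$
\begin{equation*}
M(X,\R^m,L)\leq\Big(1+\frac5{L-1}\Big)\lambda_m.
\end{equation*}
\end{thm}
\begin{proof}
We may assume that $A$ is finite. Let $t=(L^2-1)/2$, $\ell^2=1+t$, $\tau=0$ and $s(x)=2\sqrt t\,r(x)$. Let $\zeta$ be uniformly distributed in the unit ball of $\R^m$ and put
\begin{equation*}
Eu(x)=\mathbb{E}\,G_u(x,s(x)\zeta).
\end{equation*}
This extends $u$. Since $\mathbb{E}\zeta=0$, inequality (\ref{eqn:joint}) and Jensen's inequality give
\begin{equation*}
\norm{Eu(x)-Eu(x')}^2\leq(\ell^2+t)\norm{x-x'}^2=L^2\norm{x-x'}^2.
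\end{equation*}

Fix $x\notin A$ and write $s=s(x)$. Let $W_u(w)$ be the minimum of $J_{u,x}(\mu)-2\langle w,u(\mu)\rangle$. This is a concave function of $w$, and $-2G_u(x,w)$ is a supergradient that depends continuously on $w$. So it is the gradient. By the divergence theorem
\begin{equation*}
Eu(x)=-\frac m{2s}\int W_u(s\theta)\,\theta\,d\sigma(\theta).
\end{equation*}
Testing against unit vectors we obtain
\begin{equation}\label{eqn:steiner}
\norm{Eu(x)-Ev(x)}\leq\frac{\lambda_m}{2s}\sup\big\{\abs{W_u(w)-W_v(w)}\mid\norm w=s\big\}.
\end{equation}

Let $\norm w=s$ and let $\mu$ attain $W_u(w)$. Write $V=V(\mu)$ and $\beta=\norm{x-b(\mu)}$. If $a$ is a point of $A$ nearest to $x$, then $\norm{u(\mu)-u(a)}\leq\sqrt V+\beta+r$. Comparison with the Dirac measure at $a$ gives, by (\ref{eqn:coercive}),
\begin{equation*}
2\ell^2\beta^2+tV\leq2\ell^2r^2+2s(\sqrt V+\beta+r).
\end{equation*}
As $2s\beta-2\ell^2\beta^2\leq s^2/(2\ell^2)\leq2r^2$, it follows that
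\begin{equation*}
tV-2s\sqrt V\leq(4+4\sqrt t+2t)r^2\leq4(1+\sqrt t)^2r^2.
\end{equation*}
Since $t\geq L-1$ and $2t\geq(L-1)^2$, we conclude that
\begin{equation*}
\sqrt V\leq\frac{2s}t+\frac{2(1+\sqrt t)r}{\sqrt t}=s\Big(\frac3t+\frac1{\sqrt t}\Big)\leq\frac{5s}{L-1}.
\end{equation*}
Let $\delta=\norm{u-v}_A$. Using $\mu$ as a competitor for $W_v(w)$, we get from (\ref{eqn:var})
\begin{equation*}
W_v(w)-W_u(w)\leq2\delta(s+\sqrt V)\leq2\delta s\Big(1+\frac5{L-1}\Big).
\end{equation*}
The same holds with $u$ and $v$ interchanged, and (\ref{eqn:steiner}) completes the proof.
\end{proof}

\subsection{Finite-dimensional domains}

Here we use the entropy term, on a net of $A$ at each scale.

\begin{thm}\label{thm:domain}
For every $L>1$ there is $C(L)<\infty$ such that
\begin{equation*}
M(\R^n,Y,L)\leq C(L)\sqrt n
\end{equation*}
for all $n$ and all Hilbert spaces $Y$.
\end{thm}
\begin{proof}
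We may assume that $A$ is finite. Let $\ell=(1+L)/2$. The constants $C_1,C_2$ below depend only on $L$.

Fix $\rho>0$ and a maximal $\rho$-separated set $N\subset A$. Apply Lemma \ref{lem:measure} to $N$ in place of $A$, with $w=0$ and $\tau=\rho^2/n$. This gives $\ell$-Lipschitz maps $G_u^\rho\colon\R^n\to Y$.

Let $\mu$ be a probability measure on $N$. Convolve it with the uniform distribution on a ball of radius $\rho/2$, which contains a cube of side $\rho/\sqrt n$. The balls around the points of $N$ do not overlap. So the result has differential entropy at least $H(\mu)+n\log(\rho/\sqrt n)$, and variance at most $V(\mu)+\rho^2/4$. The standard Gaussian, suitably scaled, maximises the entropy for a given variance. Hence
\begin{equation*}
\tau H(\mu)\leq\frac{\rho^2}2\log\Big(2\pi e\Big(\frac{V(\mu)}{\rho^2}+\frac14\Big)\Big)\leq\frac{\ell^2-1}2V(\mu)+C_1\rho^2.
\end{equation*}
Now let $\mu$ be the minimiser that defines $G_u^\rho(x)$. Some point of $N$ lies within $r+\rho$ of $x$. Comparison with the Dirac measure at this point, (\ref{eqn:coercive}) and the last display give, for some $C_2\geq1$,
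\begin{equation*}
\int\norm{a-x}^2d\mu(a)=\norm{x-b(\mu)}^2+V(\mu)\leq R^2,\text{ where }R=C_2(r+\rho).
\end{equation*}
If $a_x$ is a point of $A$ nearest to $x$, it follows that
\begin{equation}\label{eqn:near}
\norm{G_u^\rho(x)-u(a_x)}\leq R+r\leq4C_2r\text{ whenever }\rho\leq r.
\end{equation}

Let $\delta=\norm{u-v}_A$, let $\nu$ be the minimiser that defines $G_v^\rho(x)$, and put $S=D(\mu|\nu)+D(\nu|\mu)$. Let $p=\mu\otimes\mu$, $q=\nu\otimes\nu$ and
\begin{equation*}
k(a,a')=\norm{u(a)-u(a')}^2-\norm{v(a)-v(a')}^2.
\end{equation*}
By (\ref{eqn:gap}),
\begin{equation*}
\norm{u(\mu)-u(\nu)}^2+\norm{v(\mu)-v(\nu)}^2+\tau S\leq\frac12\sum_{N\times N}k\,(p-q).
\end{equation*}
As $\abs{k(a,a')}\leq4\delta\norm{a-a'}$, we have $\sum k^2(p+q)\leq64\delta^2R^2$. The logarithmic mean is at most the arithmetic mean, so
\begin{equation*}
\sum\frac{(p-q)^2}{p+q}\leq\frac12\sum(p-q)\log\frac pq=S.
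\end{equation*}
By the Cauchy--Schwarz inequality, $\frac12\sum k(p-q)\leq4\delta R\sqrt S\leq\tau S+4\delta^2R^2/\tau$. Thus one of $\norm{u(\mu)-u(\nu)}$, $\norm{v(\mu)-v(\nu)}$ is at most $\delta R\sqrt{2/\tau}$. Therefore
\begin{equation}\label{eqn:scale}
\norm{G_u^\rho(x)-G_v^\rho(x)}\leq\delta\big(1+C_2\sqrt{2n}\,(1+r/\rho)\big).
\end{equation}

It remains to glue the scales. Let $\Lambda=8C_2/(L-\ell)$ and $\rho(t)=e^{\lfloor t\rfloor}$. Put $Eu=u$ on $A$, and for $x\notin A$ put
\begin{equation*}
Eu(x)=\frac1\Lambda\int_{I(x)}G_u^{\rho(t)}(x)\,dt,\text{ where }I(x)=[\log r(x)-\Lambda,\log r(x)].
\end{equation*}
On $I(x)$ we have $1\leq r(x)/\rho(t)\leq e^{\Lambda+1}$. So (\ref{eqn:scale}) gives $\norm{Eu-Ev}_{\R^n}\leq C(L)\sqrt n\,\delta$, and (\ref{eqn:near}) shows that $Eu$ is continuous at the points of $A$. Let $0<r(x')\leq r(x)$. The intervals $I(x)$, $I(x')$ have the same length, so
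\begin{align*}
\Lambda\big(Eu(x')-Eu(x)\big)={}&\int_{I(x')}\big(G_u^{\rho(t)}(x')-G_u^{\rho(t)}(x)\big)dt\\
&+\Big(\int_{I(x')}-\int_{I(x)}\Big)\big(G_u^{\rho(t)}(x)-u(a_x)\big)dt.
\end{align*}
Their symmetric difference has length at most $2\norm{x-x'}/r(x')$. By (\ref{eqn:near}),
\begin{equation*}
\norm{Eu(x')-Eu(x)}\leq\Big(\ell+(L-\ell)\frac{r(x)}{r(x')}\Big)\norm{x-x'}.
\end{equation*}
Subdividing segments, we see that $Eu$ is $L$-Lipschitz on each segment that avoids $A$. As $A$ is finite and $Eu$ is continuous, $Eu$ is $L$-Lipschitz.
\end{proof}

\section{Sharpness of the rates}\label{S:lower}

Let us first explain why the lower bounds for $L>1$ cannot come from two maps, as they did in Example \ref{exa:fold}.

\begin{rem}\label{rem:pairs}
Let $Y$ be a Hilbert space, $v\in\Lip_1(X,Y)$, $u\in\Lip_1(A,Y)$, $\norm{u-v}_A\leq\delta$ with $\delta>0$, and let $L>1$. We use the lifting from \cite{Kopecka2,Ciosmak1}. Put $t=\delta/\sqrt{L^2-1}$. Since $\norm{x-a}+\delta\leq L(\norm{x-a}^2+t^2)^{1/2}$, the map equal to $v$ on $X\times\{0\}$ and to $u$ on $A\times\{t\}$ is $L$-Lipschitz. Extend it by Theorem \ref{thm:Kirszbraun} and restrict it to $X\times\{t\}$. This gives an $L$-Lipschitz extension of $u$ within $Lt$ of $v$.
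\end{rem}

\subsection{Coverings of graphs}

All graphs are finite and simple, and we use the same letter for a graph and its set of vertices. Let $\kappa$ be a colouring of the edges of $G$ with colours $1,\dotsc,n$. Let $G_\kappa$ be the graph on $G\times\{0,1\}^n$ in which $(p,\phi)$ and $(q,\psi)$ are adjacent if $pq$ is an edge of $G$ and $\phi,\psi$ differ exactly in the coordinate $\kappa(pq)$. The projection $\pi\colon G_\kappa\to G$ is a covering. It preserves degrees and maps non-backtracking walks to non-backtracking walks. The edges over an edge $pq$ form a perfect matching between the fibres over $p$ and $q$.

\begin{defin}
Let $s$ be a positive integer. A colouring of the edges of $G$ is \emph{$s$-good} if $G$ has girth greater than $s$ and on every path with $s$ edges at least $s/2$ colours occur an odd number of times.
\end{defin}

We shall use the Lov\'asz local lemma in the following form, see \cite[Chapter 5]{Alon}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.

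\begin{lem}\label{lem:colour}
Let $s$ be a positive integer.
\begin{enumerate}[i)]
\item\label{i:cover} By applying the construction $G\mapsto G_\kappa$ finitely many times, any graph can be turned into a graph that has an $s$-good colouring.
\item\label{i:cubic} Every $3$-regular graph of girth greater than $s$ has an $s$-good colouring with $2^{20}s$ colours.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa$ be injective. A cycle in $G_\kappa$ projects to a closed non-backtracking walk that uses each edge an even number of times, and the edges used contain a cycle of $G$. So the girth at least doubles. Once it exceeds $s$, any injective colouring is $s$-good. This proves \ref{i:cover}).

For \ref{i:cubic}), colour the edges independently and uniformly. Orient each path with $s$ edges, and call it bad if more than $s/4$ of its edges repeat the colour of an earlier edge of the path. This has probability at most $2^s(2^{-20})^{s/4}=16^{-s}$. Each edge lies on at most $s2^{s-1}$ such paths, so we may take $d+1=s^22^{s-1}$. By the local lemma some colouring has no bad path. Then each path with $s$ edges carries at least $3s/4$ colours, and at most $s/4$ of them occur more than once.
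\end{proof}

The next proposition is the key step. It turns a bound on the oscillation of a map over $K$ steps into a bound for a nearby map over one step.

\begin{pro}\label{pro:transfer}
Let $Y$ be a Banach space, $G$ a graph, $K$ a positive integer and $\eta>0$. Let $f\colon G\to B$ satisfy
\begin{equation}\label{eqn:coarse}
\norm{f(p)-f(q)}\leq\eta\text{ whenever }p,q\text{ are at distance at most }K\text{ in }G.
\end{equation}
Let $0<\epsilon\leq1$, and suppose that $G$ has an $s$-good colouring with $n$ colours, where $s>200/\epsilon^2$. Then there is a non-empty set $A\subset\{0,\epsilon\}^n$ with the following property. If $X\supset\R^n$ is a Hilbert space and $E$ is an $L$-extension operator on $\Lip_1(A,B)$, then there is $h\colon G\to Y$ such that $\norm{h-f}_G\leq7L\eta$ and
\begin{equation*}
\norm{h(p)-h(q)}\leq L\epsilon+\omega_E\Big(\frac\eta K+\epsilon^2\Big)\text{ for all adjacent }p,q.
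\end{equation*}
\end{pro}
\begin{proof}
Let $\kappa$ be the colouring. For $z=(p,\phi)\in G_\kappa$ put $\xi(z)=\epsilon\phi$. Let $A$ be a maximal $4\eta$-separated subset of $\{0,\epsilon\}^n$.

For $a\in A$ let $F_a$ be the subgraph of $G_\kappa$ induced on $\{z\mid\norm{\xi(z)-a}\leq5\}$. We claim that it is a forest. Otherwise, by running around a cycle, we find in $F_a$ a non-backtracking walk with $s$ edges. Its projection is a path in $G$, because the girth exceeds $s$. The values of $\xi$ at the ends of the walk are then at distance at least $\epsilon\sqrt{s/2}>10$, which is impossible.

Choose a root in each tree of $F_a$. Let $\sigma_a$ send each vertex of $F_a$ to its parent, and fix the roots and the vertices outside $F_a$. Put
\begin{equation*}
f_a(z)=\frac1K\sum_{j=0}^{K-1}f(\pi\sigma_a^jz).
\end{equation*}
Then $\norm{f_a(z)}\leq1$ and $\norm{f_a(z)-f(\pi z)}\leq\eta$. If $z,z'$ are adjacent in $F_a$, then one is the parent of the other and the sums telescope. Hence $\norm{f_a(z)-f_a(z')}\leq\eta/K$.

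For $z\in G_\kappa$ define $u_z\colon A\to B$ by
\begin{equation*}
u_z(a)=\chi_z(a)f_a(z),\text{ where }\chi_z(a)=\Big(1-\frac{\norm{\xi(z)-a}^2}{16}\Big)_+.
\end{equation*}
The function $\chi_z$ is $\frac12$-Lipschitz on $\R^n$, and $\norm{u_z(a)-\chi_z(a)f(\pi z)}\leq\eta$. So for distinct $a,a'\in A$
\begin{equation*}
\norm{u_z(a)-u_z(a')}\leq\tfrac12\norm{a-a'}+2\eta\leq\norm{a-a'}.
\end{equation*}
Thus $u_z\in\Lip_1(A,B)$.

Let $z,z'$ be adjacent and let $a\in A$. Since $a$ is a vertex of the cube, the numbers $\norm{\xi(z)-a}^2$ and $\norm{\xi(z')-a}^2$ differ by $\epsilon^2$. If $\chi_z(a)>0$, then both $z$ and $z'$ lie in $F_a$. Therefore
\begin{equation}\label{eqn:close}
\norm{u_z(a)-u_{z'}(a)}\leq\chi_z(a)\norm{f_a(z)-f_a(z')}+\abs{\chi_z(a)-\chi_{z'}(a)}\leq\frac\eta K+\epsilon^2.
\end{equation}

Now put $g(z)=(Eu_z)(\xi(z))$. For adjacent $z,z'$ we have $\norm{\xi(z)-\xi(z')}=\epsilon$, so (\ref{eqn:close}) gives
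\begin{equation*}
\norm{g(z)-g(z')}\leq L\epsilon+\omega_E\Big(\frac\eta K+\epsilon^2\Big).
\end{equation*}
Given $z$, choose $a\in A$ within $4\eta$ of $\xi(z)$. Then $1-\chi_z(a)\leq2\eta$, and so
\begin{equation*}
\norm{g(z)-f(\pi z)}\leq\norm{g(z)-u_z(a)}+\norm{u_z(a)-f(\pi z)}\leq4L\eta+3\eta\leq7L\eta.
\end{equation*}
Let $h(p)$ be the average of $g$ over the fibre $\pi^{-1}(p)$. The fibres over adjacent vertices are perfectly matched by edges, so $h$ inherits both estimates.
\end{proof}

\subsection{Projection constants}

We apply Proposition \ref{pro:transfer} to a linear projection restricted to a thin slab. We then linearise by averaging, as in \cite{Lindenstrauss,Johnson}.

\begin{thm}\label{thm:projection}
Let $Y\neq\{0\}$ be a dual Banach space. Then $M(\ell_2,Y,L)\geq\lambda(Y)$ for every $L\geq1$, with equality if $L>\lambda(Y)$.
\end{thm}
\begin{proof}
Let $\lambda(Y)<\lambda\leq L$. Embed $Y$ isometrically in a space $\ell_\infty(I)$. Extend each coordinate of $u$ by McShane's formula \cite{McShane}, $\inf\{u_i(a)+\norm{x-a}\mid a\in A\}$. This preserves $1$-Lipschitzness and does not increase uniform distances. Composing with a projection onto $Y$ of norm at most $\lambda$, we get $M(\ell_2,Y,L)\leq\lambda$. Thus $M(\ell_2,Y,L)\leq\lambda(Y)$ when $L>\lambda(Y)$.

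For the lower bound suppose that $M(\ell_2,Y,L)<M<\infty$. We claim that for any graph $G$ and any $f\colon G\to Y$ satisfying (\ref{eqn:coarse}) there is $h\colon G\to Y$ with
\begin{equation}\label{eqn:smooth}
\norm{h-f}_G\leq7L\eta\text{ and }\norm{h(p)-h(q)}\leq M\frac\eta K+1\text{ for adjacent }p,q.
\end{equation}
Indeed, let $R=1+\norm f_G$ and choose $\epsilon\in(0,1]$ with $R(L\epsilon+M\epsilon^2)\leq1$. By Lemma \ref{lem:colour}, \ref{i:cover}), some iterated covering of $G$ has an $s$-good colouring with $s>200/\epsilon^2$. Apply Proposition \ref{pro:transfer} to the lift of $f/R$, with $\eta/R$ in place of $\eta$. Multiply the resulting map by $R$ and average it over the fibres. This proves the claim.

Let $W\supset Y$ be a Banach space and let $Z\subset W$ be a finite-dimensional subspace. Choose a basis $e_1,\dotsc,e_N$ of $Z$ such that $e_1,\dotsc,e_m$ span $Z\cap Y$. Let $P$ be the coordinate projection onto $Z\cap Y$, let $\mathcal{L}$ be the lattice generated by the basis, and put $c_0=\sum_i\norm{e_i}$. Fix $\rho>c_0$ and set $M_\rho=M(\rho+1)+1$.

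For a positive integer $j$ let $K=\lceil jc_0\rceil$ and $\eta=K(\rho+1)$, and choose an integer $j'\geq j\eta$. Consider the box
\begin{equation*}
G=\Big\{\sum_ip_ie_i\in\mathcal{L}\mid0\leq p_i<j'\text{ for }i\leq m,\ 0\leq p_i<j\text{ for }i>m\Big\},
\end{equation*}
in which distinct points are adjacent if their distance in $Z$ is at most $\rho$. For $p,q\in G$ we have $\norm{Pp-Pq}\leq\norm{p-q}+K$. So $f=P|_G$ satisfies (\ref{eqn:coarse}). Take $h$ as in (\ref{eqn:smooth}), and for $q\in\mathcal{L}$ put
\begin{equation*}
T_j(q)=\frac1{\abs G}\sum_{p\in G\cap(G-q)}\big(h(p+q)-h(p)\big).
\end{equation*}
These maps have three properties.

First, $\norm{T_j(q)}\leq M_\rho$ if $\norm q\leq\rho$.

Second, moving along the coordinate directions shows that each term of the sum has norm at most $M_\rho\sum_i\abs{q_i}$. A translation by a fixed lattice vector changes $G$ by a fraction $O(1/j)$ of its points. Hence $T_j(q)$ is bounded in $j$, and
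\begin{equation*}
T_j(q+q')-T_j(q)-T_j(q')\to0\text{ as }j\to\infty,\text{ for all }q,q'\in\mathcal{L}.
\end{equation*}

Third, for $i\leq m$ the sum defining $T_j(e_i)$ telescopes along lines parallel to $e_i$. Since $\norm{h-P}_G\leq7L\eta$, this gives
\begin{equation*}
\Big\lVert T_j(e_i)-\Big(1-\frac1{j'}\Big)e_i\Big\rVert\leq\frac{14L\eta}{j'}\leq\frac{14L}j.
\end{equation*}

The pointwise weak$^*$ limit of $T_j$ along a free ultrafilter is therefore additive. It extends to a linear map $T_Z\colon Z\to Y$ that fixes $Z\cap Y$, and $\norm{T_Zq}\leq M_\rho$ for all $q\in\mathcal{L}$ with $\norm q\leq\rho$. Any $z\in Z$ with $\norm z\leq\rho-c_0$ is a convex combination of such points, namely of the vertices of a lattice cell containing it. So $\norm{T_Z}\leq M_\rho/(\rho-c_0)$. Given $M'>M$, this is at most $M'$ once $\rho$ is large.

Finally, take the pointwise weak$^*$ limit of $T_Z$ along an ultrafilter on the finite-dimensional subspaces of $W$ that contains $\{Z\mid w\in Z\}$ for each $w\in W$. It is a projection of $W$ onto $Y$ of norm at most $M'$. Hence $\lambda(Y)\leq M$.
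\end{proof}

The projection constant of the Euclidean space $\R^m$ equals $\lambda_m$, by Gr\"unbaum \cite{Grunbaum} and Rutovitz \cite{Rutovitz}. Together with Theorem \ref{thm:target} this gives the following.

\begin{col}\label{col:euclid}
For all $m$ and all $L>1$
\begin{equation*}
\lambda_m\leq M(\ell_2,\R^m,L)\leq\Big(1+\frac5{L-1}\Big)\lambda_m.
\end{equation*}
\end{col}

\subsection{Euclidean targets}

To obtain the rate, and to control the dimension of the domain, we use $3$-regular graphs. The random walk argument below is Ball's Markov type inequality \cite{Ball}. It was applied to graphs of large girth by Linial, Magen and Naor \cite{Linial}.

\begin{pro}\label{pro:euclid}
Let $K,L$ be positive integers. There exist $n\leq2^{48}L^4K$ and a finite set $A\subset\R^n$, contained in the ball of radius $2^{14}$ centred at the origin, with the following property. If $X\supset\R^n$ and $Y$ are Hilbert spaces and $\dim Y\geq2^{14}L^2K$, then every $L$-extension operator $E$ on $\Lip_1(A,B)$ satisfies
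\begin{equation*}
\omega_E\Big(\frac1{KL}\Big)\geq\frac{2^{-11}}{L\sqrt K}.
\end{equation*}
\end{pro}
\begin{proof}
Put
\begin{equation*}
k=(126L)^2K,\quad\eta=\frac1{126L},\quad\epsilon=\frac1{9L\sqrt k},\quad s=\Big\lfloor\frac{200}{\epsilon^2}\Big\rfloor+1,\quad n=2^{20}s.
\end{equation*}
Then $k\leq2^{14}L^2K$, $n\leq2^{48}L^4K$, $\epsilon\sqrt n\leq2^{14}$, $k<s$ and $\eta/K+\epsilon^2\leq1/(KL)$.

Let $G^0$ be a $3$-regular graph of girth greater than $s$; for instance, apply Lemma \ref{lem:colour}, \ref{i:cover}), to the complete graph on four vertices. Run the simple random walk on $G^0$ for $k$ steps from a uniformly chosen vertex, and erase all backtracks. What remains is a path with $d\leq k$ edges. Each step lengthens this path by one with probability at least $2/3$, and otherwise shortens it by one. So $\mathbb{E}d\geq k/3$.

Colour the edges of $G^0$ independently and uniformly with $k$ colours. On a path with $d\leq k$ edges the expected number of colours that occur exactly once is $d(1-1/k)^{d-1}\geq d/e$. Erasing backtracks does not change the parity of the number of occurrences of any colour. Hence there is a colouring $\kappa$ for which the expected number of colours occurring an odd number of times along the walk is at least $k/(3e)\geq k/9$.

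Let $G=G^0_\kappa$ and define $f(p,\phi)=\phi/\sqrt k\in\R^k\subset Y$. Then $f$ takes values in $B$ and satisfies (\ref{eqn:coarse}), since $\sqrt{K/k}=\eta$. Let $(Z_t)$ be the simple random walk on $G$ started from the uniform distribution. By the choice of $\kappa$,
\begin{equation}\label{eqn:far}
\mathbb{E}\norm{f(Z_k)-f(Z_0)}^2\geq\frac19.
\end{equation}

The graph $G$ is $3$-regular and has girth greater than $s$. By Lemma \ref{lem:colour}, \ref{i:cubic}), it has an $s$-good colouring with $n$ colours. Let $A$ and $h$ be given by Proposition \ref{pro:transfer}, and write $\omega=\omega_E(1/(KL))$. The transition matrix of the walk is symmetric, and its eigenvalues $t\in[-1,1]$ satisfy $1-t^k\leq k(1-t)$. Therefore
\begin{equation*}
\mathbb{E}\norm{h(Z_k)-h(Z_0)}^2\leq k\,\mathbb{E}\norm{h(Z_1)-h(Z_0)}^2\leq k(L\epsilon+\omega)^2.
\end{equation*}
Together with (\ref{eqn:far}) and $\norm{h-f}_G\leq7L\eta$ this yields
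\begin{equation*}
\frac13\leq14L\eta+\sqrt k(L\epsilon+\omega)=\frac29+\sqrt k\,\omega.
\end{equation*}
Thus $\omega\geq1/(9\sqrt k)\geq2^{-11}/(L\sqrt K)$.
\end{proof}

We can now show that Theorem \ref{thm:bounded} is sharp, and that one set witnesses this for all $L$ and $\delta$.

\begin{thm}\label{thm:root}
Let $X=Y=\ell_2$. There exist a bounded countable set $A\subset X$ and an absolute constant $c>0$ such that, for every $L\geq1$, every $L$-extension operator $E$ on $\Lip_1(A,B)$ satisfies
\begin{equation*}
\omega_E(\delta)\geq c\big(\delta+\sqrt{\delta/L}\big)\text{ for all }0<\delta\leq1.
\end{equation*}
In particular $\omega_E(\delta)$ is not $O(\delta^\alpha)$ for any $\alpha>\frac12$.
\end{thm}
\begin{proof}
Place the sets of Proposition \ref{pro:euclid}, one for each pair of positive integers, in mutually orthogonal subspaces of $\ell_2$. Translate them by distinct members of an orthonormal sequence that is orthogonal to all these subspaces. Let $A$ be the union. It is bounded, and distinct pieces are at distance more than one. So a $1$-Lipschitz map from one piece to $B$ remains $1$-Lipschitz when extended by zero to $A$. Uniform distances are unchanged by this extension.

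Hence $E$ induces an $L$-extension operator for each piece, with no greater rate. With $L'=\lceil L\rceil\leq2L$ we obtain
\begin{equation*}
\omega_E\Big(\frac1{KL'}\Big)\geq\frac{2^{-11}}{L'\sqrt K}\text{ for all positive integers }K.
\end{equation*}
If $L'\delta\leq1$, take $K=\lceil1/(L'\delta)\rceil\leq2/(L'\delta)$. This gives $\omega_E(\delta)\geq2^{-12}\sqrt{\delta/L}$. If $L'\delta>1$, then $\sqrt{\delta/L}\leq\sqrt2\,\delta$. In both cases $\omega_E(\delta)\geq\delta$, as constant maps show. The assertion follows.
\end{proof}

\begin{thm}\label{thm:finite}
There is an absolute constant $c>0$, and for each $L>1$ there is $C(L)<\infty$, such that for all $n,m\geq1$
\begin{equation*}
c\min\Big\{\frac{\sqrt n}{L^2},\frac{\sqrt m}L\Big\}\leq M(\R^n,\R^m,L)\leq C(L)\sqrt{\min\{n,m\}}.
\end{equation*}
\end{thm}
\begin{proof}
The upper bound combines Theorems \ref{thm:target} and \ref{thm:domain}. For the lower bound let $L'=\lceil L\rceil$, and let $K$ be the largest integer with $2^{48}L'^4K\leq n$ and $2^{14}L'^2K\leq m$. If $K=0$, then the bound follows, for small $c$, from $M(\R^n,\R^m,L)\geq1$. Otherwise Proposition \ref{pro:euclid} gives
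\begin{equation*}
M(\R^n,\R^m,L)\geq KL'\cdot\frac{2^{-11}}{L'\sqrt K}=2^{-11}\sqrt K,
\end{equation*}
and $K$ is at least an absolute constant multiple of $\min\{n/L^4,m/L^2\}$.
\end{proof}

\end{document}
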